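\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,array,longtable}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\s}{,\allowbreak\ }
\newcolumntype{R}[1]{>{\raggedright\arraybackslash}p{#1}}

\begin{document}

\title{Quadruples of singular moduli with rational product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all quadruples of singular moduli whose product is a non-zero rational number. Each is a union of Galois orbits, apart from exactly two conjugate quadruples, which involve the discriminants $-15$, $-60$ and $-275$. This extends theorems of Bilu, Luca and Pizarro-Madariaga and of Fowler on two and three factors, where there are no exceptions. We also show that, when the number of factors is unrestricted, there are exceptional products of pairwise distinct singular moduli with all discriminants arbitrarily large.
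\end{abstract}

\maketitle

\section{Introduction}

Singular moduli are the values of the modular function $j$ at the quadratic points of the upper half plane. They are algebraic integers. Call a tuple of non-zero singular moduli \emph{trivial} if, counted with multiplicity, it is a union of full Galois orbits over $\Q$. A trivial tuple has product in $\Q^\times$. The converse was proved for pairs by Bilu, Luca and Pizarro-Madariaga, and for triples by Fowler.

\begin{thm}[\cite{BLP,F20}]\label{thm:old}
If $n\le3$, every $n$-tuple of singular moduli with product in $\Q^\times$ is trivial.
\end{thm}

Other explicit work allows exponents, but still at most three factors. Riffaut \cite{R} classified the rational products $x^ay^b$. Fowler \cite{F23} treated $x^ay^bz^c$ with $|a|=|b|=|c|$. For arbitrary non-zero exponents and distinct $x,y,z$, Bilu, Gun and Tron \cite{BGT} bounded the discriminants by $10^{10}$. For a fixed larger number of factors, the theorems of Pila \cite{P} and of Pila and Tsimerman \cite{PT} give finiteness, but no list.

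We solve the problem for four factors. The expected answer turns out to be wrong, by a single Galois orbit of quadruples.

\begin{thm}\label{thm:main}
Let $x_1,\dots,x_4$ be singular moduli. Then $x_1x_2x_3x_4\in\Q^\times$ if and only if the quadruple is trivial or is, up to order, one of
\begin{gather*}
\Bigl(j\bigl(\tfrac{1+\sqrt{-15}}2\bigr),\ j\bigl(\sqrt{-15}\bigr),\ j\bigl(\tfrac{1+\sqrt{-275}}6\bigr),\ j\bigl(\tfrac{-1+\sqrt{-275}}6\bigr)\Bigr),\\
\Bigl(j\bigl(\tfrac{1+\sqrt{-15}}4\bigr),\ j\bigl(\tfrac{\sqrt{-15}}3\bigr),\ j\bigl(\tfrac{1+\sqrt{-275}}2\bigr),\ j\bigl(\tfrac{7+\sqrt{-275}}{18}\bigr)\Bigr).
\end{gather*}
Both of these have product $-(2^{11}\cdot3^2\cdot5\cdot11\cdot17\cdot29\cdot41)^3$.
\end{thm}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}, as one sees by appending factors $1728$. It also shows that the conclusion of Theorem~\ref{thm:old} fails for every $n\ge4$. In the language of the Andr\'e--Oort conjecture, it lists the special points on all the hypersurfaces $x_1x_2x_3x_4=\alpha$ with $\alpha\in\Q^\times$.

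One might still hope that finitely many exceptions account for all $n$ at once. This is false, even for pairwise distinct factors.

\begin{thm}\label{thm:many}
For every $M$ there is a non-empty finite set of singular moduli, all with discriminant of absolute value greater than $M$, which contains at most half of each Galois orbit and has product in $\Q^\times$.
\end{thm}

As in \cite{ABP,BLP,F20}, we compare the sizes of conjugates. With four factors this is not enough by itself. We combine it with a decomposition under the characters of the class group, and with the description of the primes dividing singular moduli that goes back to Deuring and to Gross and Zagier \cite{GZ}. Several results that we quote were proved with a computer, but our argument needs no further computer search. The numerical data that it uses are printed in three tables.

Section~\ref{sec:back} collects background material, and Section~\ref{sec:conj} excludes short relations among conjugates. Theorem~\ref{thm:main} is reduced to a finite list of discriminants in Section~\ref{sec:red}, and this list is dealt with in Section~\ref{sec:elim}. Theorem~\ref{thm:many} is proved in Section~\ref{sec:many}.

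\section{Background on singular moduli}\label{sec:back}

\subsection{Singular moduli and complex multiplication}

Our general reference is \cite{Cox}. To a negative discriminant $\Delta$ we attach its conductor $f$, its CM field $K=\Q(\sqrt\Delta)$, its class group $G$, of order $h=h(\Delta)$, and its \emph{dominant} singular modulus $\xi=j((\Delta+\sqrt\Delta)/2)$. Put $L=K(\xi)$ and identify $G$ with $\gal(L/K)$. The singular moduli of discriminant $\Delta$ are the numbers $\xi^g$, $g\in G$, and they form a Galois orbit over $\Q$. Complex conjugation sends $\xi^g$ to $\xi^{g^{-1}}$, and every element of $\gal(L/\Q)\setminus G$ is an involution.

Let $a(g)$ be the least norm of an invertible ideal in the class $g$. It is the first coefficient of the corresponding reduced form. We use the following standard facts freely.
\begin{itemize}
\item If two distinct primitive invertible ideals, of norms $a$ and $a'$, lie in the same class, then
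\begin{equation}\label{eq:ideal}
|\Delta|\le4aa'.
\end{equation}
\item Only $g=1$ has $a(g)=1$. For $2\le a\le5$, at most two classes have $a(g)=a$, and if there are two, they are mutually inverse.
\item If a prime $q$ divides both $f$ and $a(g)$, then $q^2\mid a(g)$. If $\Delta\equiv5\bmod8$, then $a(g)$ is odd. If $\Delta\equiv4\bmod32$, then $a(g)\ne4$.
\item For a prime $q\mid f$, let $N_q$ be the kernel of the map from $G$ onto the class group of $\Delta/q^2$. If $\Delta/q^2\in\{-3,-4\}$, then $N_q=G$. Otherwise $|N_q|=q-\bigl(\frac{\Delta/q^2}q\bigr)$. Every $g\in N_q$ has $a(g)\le q^2$.
\end{itemize}

If $\Delta_0\equiv1\bmod8$, then $\Delta_0$ and $4\Delta_0$ have the same field $L$. We call them \emph{twins}. We call $\Delta$ \emph{elementary} if the subgroup of squares $G^2$ is trivial. This holds if and only if $\Q(\xi)/\Q$ is Galois, and $\Q(\xi)$ is then multiquadratic \cite[Corollary~3.3]{ABP}. There are $101$ known elementary discriminants, all with $h\le16$ and $|\Delta|\le7392$. We call these \emph{Euler discriminants}. Any other elementary discriminant has $h\ge128$ \cite[\S2]{ABP}.

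\subsection{Bounds on singular moduli}

Put $Y=\pi|\Delta|^{1/2}$ and $\ell(g)=\log|\xi^g|$, and write $\ell(S)=\sum_{g\in S}\ell(g)$ for $S\subset G$. By \cite[Lemma~1]{BMZ},
\begin{equation}\label{eq:BMZ}
\bigl|\,|\xi^g|-e^{Y/a(g)}\bigr|\le2079.
\end{equation}
So $a(g)\ge a$ implies $\ell(g)\le U(Y/a)$, where $U(y)=\log(e^y+2079)$. Note that $U(y)<y+0.01$ for $y\ge12.3$. For lower bounds we use the function
\[\mu(y)=14-3\log y.\]
Minimising over $y>0$ gives
\begin{equation}\label{eq:mu}
y/20+k\mu(y)>4\qquad(k=1,2,3).
\end{equation}

\begin{lem}\label{lem:lower}
Let $\Delta\ne-3$ and $g\in G$.
\begin{enumerate}
\item $\ell(g)\ge\mu(y)$ for every $y\ge\max(Y,19)$.
\item If $a(g)\le m$ and $Y/m\ge6.15$, then $\ell(g)\ge Y/m-2.2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=e^{2\pi i/3}$, $w=(\tau-\rho)/(\tau-\bar\rho)$ and $\zeta=(w/(2-\sqrt3))^3$. The set $|\zeta|<1$ is the hyperbolic disc about $\rho$ with $i$ on its boundary, and its distinct $\mathrm{SL}_2(\Z)$-translates are disjoint. So $j$ is a univalent function of $\zeta$ there. The classical value $|j'''(\rho)|/6=27\Gamma(1/3)^{18}/\pi^9>45745$ gives $|dj/d\zeta|>4572$ at $\zeta=0$. By Koebe's theorems, either $|\xi^g|\ge1143$, or $\xi^g=j(\tau)$ with $|\zeta|<1$ and
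\begin{equation}\label{eq:Koebe}
|\xi^g|\ge4572\,|\zeta|/(1+|\zeta|)^2.
\end{equation}
If $\tau$ is a root of the form $(a,b,c)$, then $|w|^2=(t-\sqrt{3|\Delta|})/(t+\sqrt{3|\Delta|})$, where $t=2a-b+2c$. Since $t^2-3|\Delta|$ is a positive multiple of $4$, we get $|w|\ge(3|\Delta|+2)^{-1/2}$. Substituting in \eqref{eq:Koebe} gives (1).

For (2) we may take $m=a(g)$. Put $y=Y/m$. If $y\ge7.8$, use \eqref{eq:BMZ}. Otherwise, note that every translate of $\rho$ has imaginary part at most $\sqrt3/2$, so that $|w|\ge(y-\pi\sqrt3)/(y+\pi\sqrt3)$. The lower bound for $\ell(g)$ given by \eqref{eq:Koebe} is then concave in $y$, and it exceeds $y-2.2$ at $y=6.15$ and at $y=7.8$.
\end{proof}

\subsection{Primes dividing singular moduli}

Throughout, $\fp$ denotes a prime of $\overline\Q$ above $p$. Let $\Delta\ne-3$ and $p\nmid6f$. If $p\equiv1\bmod3$, the curve $j=0$ is ordinary modulo $p$, and $\fp$ divides no $\xi^g$. If $p\equiv2\bmod3$, this curve is supersingular, and its Gross lattice is
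\[\{(t,\beta)\in\Z\times\Z[\rho]:t\equiv\beta\bmod\sqrt{-3}\},\qquad\text{with norm }(t^2+4p|\beta|^2)/3.\]
By Deuring's lifting theorem, the number of $g$ with $\fp\mid\xi^g$ is the number of primitive vectors of norm $|\Delta|$, divided by $6$ if $p\nmid\Delta$ and by $3$ if $p\mid\Delta$. See \cite[Proposition~2.7]{GZ} and \cite[\S3]{EOY}. In particular, $\fp\mid\xi^g$ implies that
\begin{equation}\label{eq:GZ}
3|\Delta|=t^2+4kp,\qquad t\ge0,\quad k\ge1\text{ a norm from }\Z[\rho].
\end{equation}

Suppose that $p^2>3|\Delta|$. Then $(t,k)$ is unique. If $r(k)$ is the number of ideals of norm $k$ in $\Z[\rho]$, the number of $g$ with $\fp\mid\xi^g$ is at most $r(k)$ when $3\nmid k$, and at most $2r(k)$ when $3\mid k$. This is at most $1$ for $k<3$, and at most $2$ for $k<21$. We record the latter bound.

\begin{lem}\label{lem:three}
If $p\ge5$ and $\fp$ divides three singular moduli of discriminant $\Delta$, then $|\Delta|\ge B(p)$, where $B(p)=\min(28p,\,p^2/3)$.
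\end{lem}

Let $p(\Delta)$ be the largest prime factor of the norm of $\xi$. Call it \emph{simple} if a prime above it divides exactly one $\xi^g$. Both the value and its simplicity are read off from the numbers $(3|\Delta|-t^2)/4$. For example, for $\Delta=-155$ these are $116,114,110,\dots$, and $116=4\cdot29$ gives the simple prime $p(-155)=29$.

In Tables~\ref{tab:rows} and~\ref{tab:more}, an entry $n_p$ means that $p(-n)=p$, and this prime is simple unless the entry is starred. The lists of discriminants come from the classification of imaginary quadratic fields of small class number \cite{W}, the class number formula for orders, and genus theory.

Row $d$ of Table~\ref{tab:rows} lists all $\Delta$ with $h\in\{2,4\}$ and $\sqrt d\in\Q(\xi)$. If there is one with $h=2$, it also lists all those with $h=6$. Rows which would have only one entry are omitted.

{\footnotesize
\begin{longtable}{c|R{2cm}|R{5cm}|R{3.4cm}}
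\caption{}\label{tab:rows}\\
$d$&$h=2$&$h=4$&$h=6$\\\hline
2&$24_{17}\s32_{23}\s88_{41}\s64_{47}$&
$192_{23}\s56_{41}\s96_{71}\s128_{71}\s160_{71}\s120_{89}\s280_{89}\s184_{137}\s256_{191}\s288_{191}\s312_{233}\s352_{263}\s408_{281}\s448_{311}\s568_{401}\s760_{569}\s928_{647}$&
$152_{113}\s216_{137}\s472_{353}\s856_{641}\s1048_{761}\s1432_{1049}$\\\hline
3&$48_{11}\s36_{23}$&
$192_{23}\s84_{59}\s96_{71}\s132_{83}\s144_{107}\s180_{131}\s228_{167}\s240_{179}\s288_{191}\s372_{263}\s708_{467}$&
$432^*_{29}\s324_{239}$\\\hline
5&$35^*_5\s15_{11}\s20_{11}\s75_{11}\s115_{11}\s40_{29}\s60_{41}\s235_{41}\s100_{71}$&
$155_{29}\s195_{29}\s55_{41}\s275_{41}\s80_{59}\s315_{59}\s355_{59}\s160_{71}\s435_{71}\s120_{89}\s280_{89}\s475_{89}\s555_{101}\s595_{101}\s180_{131}\s715_{131}\s220_{149}\s795_{149}\s240_{179}\s955_{179}\s340_{251}\s400_{251}\s1435_{269}\s1555_{281}\s520_{389}\s760_{569}$&
$300_{29}\s675_{41}\s515_{89}\s135_{101}\s140_{101}\s175_{131}\s200_{149}\s835_{149}\s1075_{191}\s1315_{239}\s460_{281}\s1675_{311}\s1915_{359}\s540_{401}\s2515_{461}\s700_{521}\s3235_{599}\s940_{701}\s4075_{761}$\\\hline
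6&$72_{53}$&$192_{23}\s96_{71}\s168_{101}\s288_{191}$&$648_{461}$\\\hline
7&$112_{83}$&$84_{59}\s196_{131}\s448_{311}\s532_{383}$&\\\hline
13&$91_{17}\s52_{23}\s403_{53}$&
$507_{23}\s39_{29}\s195_{29}\s156_{113}\s208_{131}\s715_{131}\s1027_{191}\s312_{233}\s520_{389}$&
$104_{53}\s247_{179}\s1963_{263}\s364_{269}\s676_{503}\s3523_{659}\s988_{677}\s1612_{1193}$\\\hline
17&$51^*_3\s187^*_{17}$&
$68_{47}\s323_{59}\s136_{101}\s595_{101}\s1003_{149}\s340_{251}\s1411_{263}\s408_{281}$&
$867_{47}\s459_{83}\s2227_{137}\s204_{149}\s748_{557}$\\\hline
21&$147_{17}$&$63_{47}\s84_{59}\s315_{59}\s483_{89}\s168_{101}\s252_{173}$&$588_{41}\s1323_{59}$\\\hline
29&$232_{173}$&$203^*_{11}\s435_{71}\s667_{107}\s928_{647}$&$87_{59}\s116_{83}\s1363_{233}\s348_{257}$\\\hline
33&$99_{17}$&$363_{29}\s132_{83}\s627_{107}$&$891_{167}\s396_{293}$\\
37&$148_{107}$&$259_{47}\s555_{101}\s592_{443}$&$1147_{197}\s2923_{509}$\\
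41&$123_{23}$&$328_{197}\s1435_{269}$&$451_{83}\s1107_{197}\s492_{353}$\\
61&$427_{47}$&&$244_{179}\s1708_{1277}$\\
89&$267_{47}$&&$2403_{449}\s1068_{797}$\\\hline
10&&$160_{71}\s120_{89}\s280_{89}\s760_{569}$&\\
11&&$132_{83}\s352_{263}\s1012_{743}$&\\
14&&$168_{101}\s448_{311}$&\\
15&&$180_{131}\s240_{179}$&\\
19&&$228_{167}\s532_{383}$&\\
57&&$171_{29}\s627_{107}\s228_{167}$&\\
65&&$195_{29}\s715_{131}\s520_{389}$&\\
73&&$292^*_{29}\s219_{41}\s1387_{257}$&\\
85&&$595_{101}\s340_{251}$&\\
97&&$291_{53}\s388_{227}$&\\
\end{longtable}}

Table~\ref{tab:more} has four parts:
\begin{itemize}
\item[(A)] the Euler discriminants with $h\ge8$;
\item[(B)] the discriminants with $|\Delta|\le400$, $h\ge8$ and $4\mid h$;
\item[(C)] the discriminants $4\Delta_0$ with $\Delta_0\equiv1\bmod8$ and $23\le|\Delta_0|\le256$;
\item[(D)] the discriminants with $G\cong\Z/2\times\Z/4$ for which the biquadratic subfield of $\Q(\xi)$ is generated by a singular modulus with another CM field.
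\end{itemize}
If $|\Delta|\le400$ and $\Delta$ is not in (B), then either $h=4$, or $G$ is cyclic with $h<20$ and $4\nmid h$.

{\footnotesize
\begin{longtable}{c|R{11cm}}
\caption{}\label{tab:more}\\\hline
(A)&$420_{311}\s480_{359}\s660_{491}\s672_{503}\s840_{509}\s960_{719}\s1092_{719}\s1120_{839}\s1155_{131}\s1248_{911}\s1320_{941}\s1380_{1031}\s1428_{971}\s1540_{1151}\s1632_{1223}\s1848_{1361}\s1995_{269}\s2080_{1559}\s3003_{563}\s3040_{2111}\s3315_{599}$ ($h=8$);
$3360_{2399}\s5280_{3911}\s5460_{4091}\s7392_{5519}$ ($h=16$)\\\hline
(B)&$95_{71}\s111_{83}\s164_{107}\s183_{137}\s224_{167}\s248_{137}\s260_{191}\s264_{197}\s272_{179}\s276_{191}\s295_{191}\s299_{53}\s308_{227}\s320_{239}\s336_{251}\s360_{269}\s371_{59}\s376_{281}\s380_{281}\s384_{263}\s392_{293}\s395_{71}$ ($h=8$);
$231_{173}\s255_{191}\s279_{197}\s327_{239}\s351_{263}\s356_{263}$ ($h=12$); $399_{293}$ ($h=16$)\\\hline
(C)&$92_{53}\s124_{89}\s156_{113}\s188_{137}\s220_{149}\s252_{173}\s284_{197}\s316_{233}\s348_{257}\s380_{281}\s412_{293}\s444_{317}\s476_{353}\s508_{317}\s540_{401}\s572_{233}\s604_{449}\s636_{461}\s668_{401}\s700_{521}\s732_{449}\s764_{569}\s796_{593}\s828_{617}\s860_{641}\s892_{653}\s924_{677}\s956_{701}\s988_{677}\s1020_{761}$\\\hline
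(D)&$224_{167}\s260_{191}\s320_{239}\s384_{263}\s544_{383}\s576_{431}\s580_{431}\s600_{449}\s640_{479}\s720_{491}\s768_{47}\s820_{599}\s832_{599}\s900_{659}\s952_{593}\s1008_{587}\s1060_{599}\s1152_{863}\s1240_{929}\s1275_{239}\s1360_{1019}\s1600_{1151}\s2035_{359}\s2275_{419}\s2392_{1433}\s2755_{509}$\\\hline
\end{longtable}}

\subsection{Fields generated by singular moduli}

We quote the following results.

\begin{lem}\label{lem:fields}
Let $x,x'$ be distinct non-zero singular moduli, and let $m\ge1$.
\begin{enumerate}
\item If $x,x'$ have the same CM field $K$ and $K(x)=K(x')\ne K$, then their discriminants are equal or twins \cite[Lemma~2.2]{F20}.
\item If their CM fields differ, then $\Q(x)\cap\Q(x')$ is $\Q$ or multiquadratic \cite[\S2.2]{BGT}.
\item $\Q(x^m)=\Q(x)$ and $\Q((x/x')^m)=\Q(x,x')$. If the discriminants differ, then also $\Q((xx')^m)=\Q(x,x')$. See \cite[Proposition~3.3, Theorem~3.5]{F23}, which builds on \cite{FR,R}.
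\item If $x,x'$ have degree $6$ and $x''$ is a singular modulus of degree $3$, then $xx'/x''\notin\Q$ \cite[Theorem~1.5]{F23}.
\end{enumerate}
\end{lem}

\section{Products of conjugate singular moduli}\label{sec:conj}

In this section $\Delta$ is fixed and $\mu=\mu(Y)$. Note that $|\Delta|>400$ implies $Y>62.8$.

\begin{lem}\label{lem:U}
Let $|\Delta|>400$ and $2\le r\le4$. Let $g_1,\dots,g_r\ne1$ be distinct classes, ordered so that $a_i=a(g_i)$ is non-decreasing. Suppose that no two of those with $a_i\le3$ are mutually inverse. For $i\ge2$ let $k_i$ be one of the classes $g_1^{\pm1}g_i^{\pm1}$. Then
\[\Phi=\ell(1)+\sum_{i=2}^r\ell(k_i)-\sum_{i=1}^r\ell(g_i)\]
is greater than $Y/3-1$, $Y/6$, $0$ for $r=2,3,4$ respectively.
\end{lem}

\begin{proof}
Put $\delta_i=\ell(g_i)-\ell(k_i)$, so that $\Phi=\ell(1)-\ell(g_1)-\sum_{i\ge2}\delta_i$. We apply Lemma~\ref{lem:lower}, noting that $a(k_i)\le a_1a_i$.

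Let $a_1=2$. Then $a_i\ge3$ for $i\ge2$, with equality at most once. If $a_i=3$, then $\delta_i\le Y/6+0.1$ by \eqref{eq:BMZ}. If $a_i\ge4$ and $Y/a_i\ge12.3$, then $\delta_i\le Y/8+2.21$. If $Y/a_i<12.3$, then $a_i\ge6$ and $\delta_i\le\min(Y/6+0.06,12.31)-\mu$. The last two bounds are both at most $Y/6-0.4$. Since $\ell(1)-\ell(g_1)\ge Y/2-0.01$, the result follows.

Let $a_1=3$. Then $a_i\ge4$ for $i\ge2$, with equality at most twice. If $a_i=4$, then $\delta_i\le2Y/9+1$, by Lemma~\ref{lem:lower}(1) for $Y\le73.8$ and by Lemma~\ref{lem:lower}(2) for $Y\ge73.8$. If $a_i\ge5$, then $\delta_i\le Y/5+0.01-\mu\le2Y/9-2.2$. Since $\ell(1)-\ell(g_1)\ge2Y/3-0.01$, the result follows.

If $a_1\ge4$, then $\Phi\ge Y/2-(r-2)Y/5+(r-1)\mu-0.1$, and \eqref{eq:mu} applies.
\end{proof}

\begin{lem}\label{lem:coset}
Let $N\subset G$ be a subgroup of order $r\le4$, and let $C\ne N$ be a coset of $N$. If $r\le3$ or $|\Delta|>400$, then $\ell(N)>\ell(C)$. If $|\Delta|>400$, then $\ell(N)-\ell(C)$ exceeds $Y/3-1$ for $r=2$, and exceeds $Y/6$ for $r=3$.
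\end{lem}

\begin{proof}
The case $r=1$ follows from \eqref{eq:BMZ}. Write $C=\{g_1,\dots,g_r\}$, ordered as in Lemma~\ref{lem:U}. Then $N$ consists of the classes $k_i=g_i/g_1$.

Let $|\Delta|>400$. Lemma~\ref{lem:U} applies unless $C$ contains $g\ne g^{-1}$ with $a(g)\le3$. In that case $g$ is the class of a split prime, and $g^2\in N$. By \eqref{eq:ideal}, we have $g^4\ne1$, so $g^2$ generates $N$ and $r\ge3$. Also by \eqref{eq:ideal}, if $a(g)=2$ then $r=4$ and $a(g^3)=8$, while if $a(g)=3$ then $a(g^3)\ge4$. Now $g^{\pm2}\in N$ and $C=\{g^{\pm1},g^{\pm3}\}$. So $\ell(N)-\ell(C)$ is at least
\[Y/4+\mu-6,\qquad 11Y/36-4.5,\qquad Y/18+\mu-4.5\]
for $(a(g),r)=(2,4),(3,3),(3,4)$ respectively. Each bound suffices.

Let $|\Delta|\le400$ and $r=2$, so that $|\Delta|\ge39$. If $a_2\ge3$, then $\ell(C)\le5Y/6+2$. If $a_2=2$, then $\ell(C)\le Y+0.3$. In both cases $\ell(N)\ge Y+\mu-0.01>\ell(C)$, as $\mu>1.5$.

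Let $|\Delta|\le400$ and $r=3$, so that $|\Delta|\ge87$ and $Y>29.3$. Here $\ell(N)=\ell(1)+2\ell(k_2)$. If $a_2=2$, then $\ell(N)\ge3Y/2-4.41>4Y/3+0.2\ge\ell(C)$. If $(a_1,a_2)=(2,3)$, then $\ell(C)\le U(Y/2)+2U(Y/3)$. This is less than $\ell(N)$, by $\ell(k_2)\ge\mu$ for $Y\le36.9$ and by $\ell(k_2)\ge Y/6-2.2$ for $Y\ge36.9$. In all other cases $\ell(C)\le Y+2$, while $2\mu>3$.
\end{proof}

Let $V=\overline\Q^\times\otimes_\Z\C$, written additively. The function $\log|\cdot|$ and the valuations $v_\fp$ extend to linear forms on $V$. The group ring $\Z[G]$ acts semisimply on the span of $L^\times$. We identify a subgroup of $G$ with the sum of its elements.

\begin{lem}\label{lem:nonzero}
Let $N\subset G$ be a subgroup. The following elements of $V$ are non-zero:
\begin{enumerate}
\item $(1-\sigma)N\xi$, where $|N|\le4$ and $\sigma\notin N$;
\item $(1-\sigma)(1-\tau)N\xi$, where $|N|\le2$ and $\sigma,\tau\notin N$;
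\item $(1-\sigma_1)(1-\sigma_2)(1-\sigma_3)\xi$, where the $\sigma_i\ne1$ are not the three involutions of a Klein four-group.
\end{enumerate}
\end{lem}

\begin{proof}
Each operator is non-zero in $\Z[G]$. Indeed, the dual group of $G$ is not a union of two proper subgroups, and it is a union of three only in the excluded way. If $p(\Delta)$ is simple, then valuations above it show that no non-zero element of $\Z[G]$ kills $\xi$. So we may assume that $\Delta$ is not in Table~\ref{tab:more}(B). Then (1) follows from Lemma~\ref{lem:coset}.

Part (2) with $N=1$ follows from Lemma~\ref{lem:fields}(3), applied to $\xi/\xi^\tau$. Let $|N|=2$. Since $1-\sigma$ divides $1-\sigma^m$, we may assume that $\sigma,\tau$ have prime order in $G/N$. If they generate the same subgroup of $G/N$, use (1). Otherwise $|\Delta|>400$, and we apply Lemma~\ref{lem:U} to the four classes in $\sigma N\cup\tau N$. Two mutually inverse classes among them would have order $4$, and so would have $a\ge4$ by \eqref{eq:ideal}.

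In (3), replace each $\sigma_i$ by a power of prime order, odd if possible. If two of these generate the same subgroup, use (2). Otherwise $|\Delta|>400$. If the product of the three subgroups is direct, apply Lemma~\ref{lem:U} to $\sigma_1,\sigma_2,\sigma_3,\sigma_1\sigma_2\sigma_3$. If not, the three subgroups lie in a group $(\Z/q)^2$.

For odd $q$, choose their generators so that $\sigma_3=\sigma_1\sigma_2$. The operator is then
\[1+\sigma_1\sigma_3+\sigma_2\sigma_3-\sigma_1-\sigma_2-\sigma_3^2.\]
A class with $a=2$ does not have order $3$. So, after squaring all the $\sigma_i$ if necessary, none of the three negative terms has $a=2$. They then contribute at most $U(Y/3)+U(Y/4)+U(Y/5)<Y+2\mu-0.01$.

For $q=2$, one of the original elements, say the third, has a power $\tau$ with $\tau^2=\sigma_1\sigma_2$. Then $(1-\sigma_1)(1-\sigma_2)(1-\tau)=(1-\sigma_1)\langle\tau\sigma_1\rangle$, and (1) applies.
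\end{proof}

\section{Reduction to a finite list}\label{sec:red}

Let $x_1x_2x_3x_4=\alpha\in\Q^\times$ be a non-trivial quadruple, with discriminants $\Delta_i$. By Theorem~\ref{thm:old}, it contains no full Galois orbit. In particular, no $x_i$ is rational. We may replace the quadruple by a conjugate at any time. The aim of this section is the following.

\begin{prop}\label{prop:red}
The $\Delta_i$ are not all equal. Either they are all Euler discriminants, or the quadruple is a union of halves of Galois orbits of sizes $2$, $4$ or $6$, each half being a coset of a subgroup of index $2$ in its class group.
\end{prop}

For $\Delta\in\{\Delta_1,\dots,\Delta_4\}$, write the product of the factors of discriminant $\Delta$ as $A\xi$, where $A\in\Z[G]$. For a second discriminant $\Delta'$, with fields $K'$ and $L'$, put
\[N(\Delta')=\begin{cases}G^2&\text{if }K'\ne K,\\ \gal(L/L\cap L')&\text{if }K'=K.\end{cases}\]
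In the second case $L\cap L'$ is the ring class field whose conductor is the gcd of the two conductors. So this group, if non-trivial, contains a non-trivial $N_q$.

\begin{lem}\label{lem:sep}
Let $S$ be a product of some of the $x_i$, all lying in $L$. For each omitted factor $x_j$ choose $\sigma_j\in N(\Delta_j)$, and put $\theta=\prod_j(1-\sigma_j)$. If no factor is omitted, put $\theta=1-\sigma$ for any $\sigma\in G$. Then $\theta S=0$ in $V$.
\end{lem}

\begin{proof}
Let $\chi$ be a character of $G$ with $\chi(\theta)\ne0$, viewed as a character of $\Gamma=\gal(\overline\Q/K)$. Since $\chi\ne1$ and $\alpha\in\Q$, it is enough to show that $\chi$ does not occur in the $\Gamma$-module generated by an omitted $x_j$. This is clear if $x_j$ has CM field $K$. If it has CM field $K'\ne K$, then $\Gamma$ is generated by its elements which are non-trivial on $K'$. Their squares act trivially on $K'(x_j)$. So any character that occurs is quadratic, and hence trivial on $G^2$.
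\end{proof}

\begin{lem}\label{lem:large}
Suppose that each $\Delta_i$ is an Euler discriminant or has class number at least $128$. Then every elementary $\Delta_i$ is an Euler discriminant.
\end{lem}

\begin{proof}
Otherwise some $\Delta_i$ has at least seven prime factors, and $Y=\pi\max|\Delta_i|^{1/2}$ exceeds $2200$. Factors with Euler discriminant have all conjugates smaller than $e^{271}<e^{Y/5}$. For each other factor, at most $7/128$ of the conjugates have $a\le4$. Hence some conjugate of the quadruple gives $\log|\alpha|\le4U(Y/5)$. Another gives $\log|\alpha|\ge Y+3\mu(Y)-0.01$, contrary to \eqref{eq:mu}.
\end{proof}

\subsection{The case of equal discriminants}

Suppose that all $\Delta_i$ equal $\Delta$, and take $A=1+b_1+b_2+b_3$. Four roots of unity with sum zero cancel in pairs. So a character with $\chi(A)=0$ is trivial on at least two of
\[b_1b_2/b_3,\qquad b_1b_3/b_2,\qquad b_2b_3/b_1.\]
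By Lemma~\ref{lem:sep}, every $\chi\ne1$ that occurs in $\xi$ has $\chi(A)=0$. Hence $(1-\sigma)(1-\tau)\xi=0$ for any two $\sigma,\tau$ of these three elements. By Lemma~\ref{lem:nonzero}(2), two of them are trivial. After renumbering, $b_3=b_1b_2$ and $b_1^2=1$, so $A=(1+b_1)(1+b_2)$.

Now $(1-b_2^2)(1+b_1)\xi=0$, and Lemma~\ref{lem:nonzero}(1) gives $b_2^2\in\langle b_1\rangle$. Thus $A$ is a multiple of a subgroup of order at most $4$. By Lemma~\ref{lem:nonzero}(1) again, this subgroup is $G$. The quadruple then contains a full orbit, a contradiction.

So the $\Delta_i$ are not all equal. If they are all elementary, Proposition~\ref{prop:red} follows from Lemma~\ref{lem:large}. For the rest of this section, $\Delta$ is a \emph{non-elementary} $\Delta_i$ with the largest class number among the non-elementary ones. By Lemma~\ref{lem:fields}(1), we have $N(\Delta_j)\ne1$ unless $\Delta_j$ is $\Delta$ or its twin.

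\subsection{The case where the twin of $\Delta$ occurs}

We may take $\Delta=4\Delta_0$, where $\Delta_0\equiv1\bmod8$ and $|\Delta_0|\ge23$. Call the factors of discriminant $\Delta$ or $\Delta_0$ the twin factors, and write their product as $A\xi+A_0\xi_0$.

Suppose that $|\Delta_0|\le256$. Lemma~\ref{lem:sep} gives $\theta(A\xi+A_0\xi_0)=0$. By Table~\ref{tab:more}(C), the prime $p(\Delta)$ is simple and exceeds $3|\Delta_0|/4$. So it does not divide the norm of $\xi_0$. Taking valuations gives $\theta A=0$ in $\Z[G]$, and hence $\theta A_0\xi_0=0$ as well. If all four factors are twin factors, then $A$ is a multiple of $G$, which is excluded. Otherwise one of $A,A_0$ is a single class, contrary to Lemma~\ref{lem:nonzero}(2).

Now let $|\Delta_0|>256$, so that $Y>100$. By \eqref{eq:ideal}, the primitive invertible ideals of discriminant $\Delta_0$ and norm at most $8$ lie in distinct classes. Since $2$ splits, we get $|G^2|\ge4$ and $h\ge7+3u$, where $u$ is the number of invertible ideals of norm $3$.

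All four factors lie in $L$. This is clear if there are at least three twin factors. If there are two, the other two factors have different discriminants, by Lemmas~\ref{lem:sep} and~\ref{lem:fields}(3). They then lie in $L$ by Lemma~\ref{lem:fields}(3). It follows that any other factor with CM field $K$ has discriminant $\Delta/m^2$, with $m=3$ or $m\ge5$. The value $m=3$ occurs at most once, and it forces $u=0$.

Take $x_1=\xi$. If some factor has another CM field, let $S$ be the product of the factors with CM field $K$. There are at most three of these, and $|S^g|=|S|$ for $g\in G^2$ by Lemma~\ref{lem:sep}. For some $g\in G^2$ no twin factor becomes dominant. Then
\[Y+k\mu(Y)-0.01\le\log|S|\le Y/3+Y/4+Y/3+0.1\]
with $k\in\{1,2\}$, contrary to \eqref{eq:mu}.

If all factors have CM field $K$, we choose a conjugate in which the factors of discriminant $\Delta$ have $a\ge5$, and those of discriminant $\Delta_0$ or $\Delta/9$ are not dominant. This is possible: the proportion of $g\in G$ to be avoided is at most $3/7+1/2$ if $\Delta/9$ occurs, and at most $(4+3u)/(7+3u)$ otherwise. Then
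\[Y+3\mu(Y)-0.01\le\log|\alpha|\le Y/5+3Y/4+0.1,\]
again contrary to \eqref{eq:mu}.

\subsection{The factors of discriminant $\Delta$}

From now on $N(\Delta_j)\ne1$ whenever $\Delta_j\ne\Delta$, and we take $x_1=\xi$. We show that $A$ is a subgroup of order $2$ or $3$.

Suppose that $A=1$. By Lemmas~\ref{lem:sep} and~\ref{lem:nonzero}(3), the three groups $N(\Delta_j)$ are the three subgroups of order $2$ of a Klein four-group. They must be $G^2$, $N_2$ and $N_3$, with $3\nmid\Delta/9$. But the genus character attached to $\sqrt{-3}\in L$ is trivial on $G^2$ and on $N_2$, and non-trivial on $N_3$. This is impossible.

Suppose that $A=1+b$. Then $(1-\sigma)(1-\tau)(1+b)\xi=0$ for some $\sigma,\tau\ne1$, so $b\ne1$. If $b^2\ne1$, multiply by $1-b$. Lemma~\ref{lem:nonzero}(3) shows that $\sigma,\tau,b^2$ are the involutions of a Klein four-group. But then $(1-\sigma)(1-\tau)(1+b)=(1-\sigma)\langle b\rangle$, contrary to Lemma~\ref{lem:nonzero}(1). So $b$ has order $2$.

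Suppose that $A=1+b+c$. Then $(1-\sigma)A\xi=0$ for some $\sigma\ne1$. If $\chi(A)=0$, then $\chi(bc)=\chi(b^3)=1$. Hence $(1-\sigma)(1-bc)$ and $(1-\sigma)(1-b^3)$ kill $\xi$. Lemma~\ref{lem:nonzero} gives $bc=b^3=1$ and $b\ne1$.

We now write $N$ for the subgroup $A$, and put
\[P=\prod_{g\in N}\xi^g,\qquad e=[G:N]\ge2,\qquad D(g)=\ell(N)-\ell(gN).\]
By Lemma~\ref{lem:coset}, the real number $P$ is larger in absolute value than each $P^g$ with $g\notin N$. So $P$ has degree $e$, and $P^g$ is real if and only if $g^2\in N$. In each case below, $e=2$ gives the second alternative of Proposition~\ref{prop:red}. It therefore remains to exclude $e\ge3$.

\subsection{The case of two cosets of order $2$}\label{ss:two}

Suppose that $|N|=2$, and that the other two factors have a common discriminant $\Delta'$ and form a coset of a subgroup $N'$ of order $2$. Define $P'$ from $N'$ in the same way as $P$. It is conjugate to $\alpha/P$, so $h(\Delta')=2e$. We have
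\[P'=\alpha/P^s,\qquad P=\alpha/P'^{\,s'}\]
for some classes $s,s'$. The conjugates $P^s$ and $P'^{\,s'}$ are real and of least absolute value. So $s,s'$ have order $2$ modulo $N,N'$, and $e$ is even.

Let $e\ge4$. We have $(PP^s)(P'P'^{\,s'})=\alpha^2$, and each bracket is a product over a proper subgroup of order $4$. If $|\Delta|,|\Delta'|>400$, Lemma~\ref{lem:coset} shows that both brackets are irrational and larger than their other conjugates. This is impossible.

The rest of the argument is symmetric in the two discriminants, so suppose that $\Delta'$ is in Table~\ref{tab:more}(B). If $\Delta'\in\{-299,-371,-395\}$, its class group is cyclic, and $\Q(P)$ is not multiquadratic. By Lemma~\ref{lem:fields}(2), $\Delta$ then belongs to a non-maximal order of the same field. This forces $h(\Delta)>8$, a contradiction.

For the other entries, $p=p(\Delta')$ satisfies $B(p)\ge10|\Delta'|$. The prime $\fp$ divides $\alpha$ and exactly one conjugate of $P'$. So it divides at least three conjugates of $P$, and $|\Delta|\ge10|\Delta'|$ by Lemma~\ref{lem:three}. Put $Y'=\pi|\Delta'|^{1/2}>30$. For $g\notin N\cup sN$, Lemma~\ref{lem:coset} gives
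\[Y/3-1<D(g)\le2U(Y'/2)-2\mu(Y')<Y'.\]
This contradicts $Y\ge\sqrt{10}\,Y'$.

\subsection{The remaining factors}

Assume now that we are not in the case of \S\ref{ss:two}. Denote the remaining factors by $y$ if $|N|=3$, and by $y,z$ if $|N|=2$. We claim that they lie in $K(P)$ and that, after relabelling, $K(y)=K(P)$.

This is clear if $|N|=3$. If $y,z$ have different discriminants, then $\Q(y,z)=\Q(P)$ by Lemma~\ref{lem:fields}(3). If $y$ and $z$ were fixed by some $\sigma,\tau\notin N$ respectively, then $(1-\sigma)(1-\tau)N\xi=0$, contrary to Lemma~\ref{lem:nonzero}(2).

If $y,z$ have the same discriminant, then $z=y^b$, where $b=1$ or $b^2\ne1$. By Lemma~\ref{lem:nonzero}, no non-trivial element of their class group fixes $yz$ in $V$. This proves the claim if their CM field is $K$. Otherwise Lemma~\ref{lem:sep} shows that their discriminant is elementary. Then $y=z$ and $\Q(y)=\Q(y^2)=\Q(P)$.

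In all cases, a remaining factor with CM field different from $K$ lies in $\Q(P)$. Its discriminant is therefore elementary, by Lemma~\ref{lem:fields}(2). The group $G/N$ permutes the conjugates of $y$ simply transitively, and those of $z$ transitively. Finally,
\begin{equation}\label{eq:D}
D(g)=\log|y^g/y|+\log|z^g/z|,
\end{equation}
where the last term is omitted if $|N|=3$. We write $\Delta_y,\Delta_z$ for the discriminants of $y,z$.

\subsection{The case of equal CM fields}

Suppose that $e\ge3$ and that every remaining factor of degree $e$ has CM field $K$.

Let $e=3$. If the remaining factors are real, they are dominant, and \eqref{eq:D} contradicts $D(g)>0$. Otherwise they are two distinct conjugates. Then $P/y'\in\Q$ for the third conjugate $y'$, contrary to Lemma~\ref{lem:fields}(4).

Let $e\ge4$. The group $N=N(\Delta_y)$ has order $2$ or $3$, so $N=N_q$ with $q\in\{2,3\}$. Put $\Delta_0=\Delta/q^2$. Then $h(\Delta_0)=e$, so $|\Delta_0|\ge39$. A remaining factor of degree $e$ has discriminant $\Delta_0$ or its twin. The twin $4\Delta_0$ can occur only if $q=3$.

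We choose $g\notin N$ as follows. If $z$ has degree $e$, we make both $y^g$ and $z^g$ non-dominant. Otherwise let $H\supsetneq N$ be the stabiliser of $z$, with $H=G$ if $z$ is absent. We take $g\in H$, and we make $y^g$ non-dominant if $[H:N]\ge3$.

This last condition holds if $|N|=2$ and $\Delta_y=4\Delta_0$. Indeed, then $\Delta_0\equiv1\bmod24$. The group $H/N$ contains either a kernel at a prime $\ge5$, which has order at least $4$, or all the squares in $G/N$. The square of a prime above $2$ has order at most $2$ only for $|\Delta_0|\in\{7,15,39,55,63\}$, and none of these has $\Delta_0\equiv1\bmod3$.

\subsubsection{The subcase $q=2$}

Here $Y>39$, no class has $a=2$, and the classes in $N$ have $a\le4$. Hence $D(g)\ge7Y/12-4.6$ for both values of $|N|$. By \eqref{eq:D}, we have $D(g)\le Y/2-k\mu(Y)+0.3$ with $k\in\{1,2\}$. These bounds contradict \eqref{eq:mu}.

\subsubsection{The subcase $q=3$}

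Here $Y>58$, no class has $a\in\{3,6\}$, and the classes in $N$ have $a\le9$. If $gN$ contains a class with $a=2$, then its other classes have $a\ge\min(9,|\Delta_0|/8)$. This follows by extending the ideals to the order of discriminant $\Delta_0$ and applying \eqref{eq:ideal}.

If $|N|=3$, we obtain $\ell(gN)\le9Y/10+0.04$. Hence
\[29Y/90-4.5\le D(g)\le2Y/9-\mu(Y)+0.01,\]
contrary to \eqref{eq:mu}.

If $|N|=2$, then $3$ splits, so $|\Delta_0|\ge47$ and $\ell(gN)\le9Y/14+0.19$. For each of our choices of $g$ we get
\[59Y/126-2.4\le D(g)\le4Y/9-2\mu(2Y/3)+0.01.\]
This is impossible, since $Y/42+2\mu(2Y/3)>3$ for all $Y$.

\subsection{The case of different CM fields}

Suppose finally that $y$ has degree $e\ge3$ and CM field different from $K$. Then $\Q(P)=\Q(y)$ is multiquadratic, $N=G^2$, and the remaining factors have elementary discriminants. By Lemma~\ref{lem:large}, these are Euler discriminants. So $e\in\{4,8,16\}$.

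Put $Y'=\pi|\Delta_y|^{1/2}$ and $p=p(\Delta_y)$. Note that $\mu(271)>-2.81$. For $\Delta_y\ne-192,-195$, Tables~\ref{tab:rows} and~\ref{tab:more}(A) give $B(p)>1000$ and
\begin{equation}\label{eq:B}
\frac{B(p)}{|\Delta_y|}\ge\begin{cases}3&\text{if $\Delta_y$ is odd},\\8&\text{if $\Delta_y$ is even},\\16&\text{if $\Delta_y$ is even and }e\ge8.\end{cases}
\end{equation}
For $\Delta_y$, each value $a\le5$ belongs to at most one class. If $\Delta_y$ is odd, then $\Delta_y\equiv5\bmod8$.

\subsubsection{The subcase $|N|=3$}

As $p$ is simple, $\fp$ divides at least $e-1\ge3$ conjugates of $P$. So $|\Delta|\ge B(p)$. Also $|\Delta|>400$. For $\Delta_y=-192,-195$, this holds because no entry of Table~\ref{tab:more}(B) with $h=12$ is divisible by $24$ or $65$.

Put $m=4$ if $\Delta_y\in\{-192,-195\}$. Otherwise put $m=3$ for even $\Delta_y$ and $m=5$ for odd $\Delta_y$. There is $g\notin N$ such that $y^g$ has $a\ge m$. By Lemma~\ref{lem:coset},
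\[Y/6<D(g)\le U(Y'/m)-\mu(Y').\]
For $m=4$ this gives $Y<51$, contrary to $|\Delta|>400$. Otherwise it gives $Y<6Y'/m+18$. This contradicts \eqref{eq:B}, since $Y'>28$ when $m=3$ and $Y'>55$ when $m=5$.

\subsubsection{The subcase $|N|=2$, $e\ge8$}

If $z$ has degree $e$, relabel so that $|\Delta_z|\le|\Delta_y|$. In every case we then have $|\Delta_z|\le\max(|\Delta_y|,1435)<B(p)$. So $\fp$ divides at most half of the conjugates of $z$. This follows from Lemma~\ref{lem:three} if $h(\Delta_z)\ge4$, and from $k<3$ in \eqref{eq:GZ} if $h(\Delta_z)=2$. Hence $\fp$ divides at least $e/2-1\ge3$ conjugates of $P$, and $|\Delta|\ge B(p)$.

If $z$ is quadratic, choose $g\notin N$ fixing $z$ such that $y^g$ has $a\ge3$. Then $D(g)\le Y'/3+3$. Otherwise choose $g\notin N$ such that $z^g$ is not dominant and $y^g$ has $a\ge5$. Then
\[D(g)\le Y'/5+\pi|\Delta_z|^{1/2}/2+6.\]
So always $D(g)\le1.13Y'+6$. If $\Delta_y$ is even, this contradicts $D(g)>Y/3-1$, since $Y\ge4Y'$ and $Y'>64$.

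If $\Delta_y$ is odd, it is $-1155$, $-1995$, $-3003$ or $-3315$. A non-quadratic $z\in\Q(y)$ then either equals $y$, or has $\Delta_z=-315$, or has $|\Delta_z|\le715$ with $\Delta_y=-3315$. In every case $D(g)\le Y'/2+6$. This contradicts $D(g)>Y/3-1$, since $Y\ge\sqrt3\,Y'$ and $Y'>106$.

\subsubsection{The subcase $|N|=2$, $e=4$}

Now $\Delta$ is in Table~\ref{tab:more}(D). Take $\fp$ above the largest prime factor of $\alpha$. It divides all four products $P^gy^gz^g$, but at most one conjugate of each of $P,y,z$. Hence $z$ is quadratic and $p(\Delta)=p(\Delta_y)=p(\Delta_z)$. By Table~\ref{tab:rows}, the last equality puts this prime in $\{23,29,71,83,107\}$. None of these occurs in (D).

This completes the proof of Proposition~\ref{prop:red}.

\section{Eliminating the remaining cases}\label{sec:elim}

\subsection{Euler discriminants of class number at least $8$}

Suppose that all $\Delta_i$ are Euler discriminants, and that one has class number at least $8$. The largest prime factor $p$ of $\alpha$ is then at least $131$, and it is simple for each $\Delta_i$ whose norm it divides. Since $\fp$ divides a factor of every conjugate quadruple,
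\[\sum_{i\,:\,p(\Delta_i)=p}1/h(\Delta_i)\ge1.\]
So one of these class numbers is $2$, which forces $p=173$. The only Euler discriminant with $p(\Delta)=173$ is $-232$. Both singular moduli of this discriminant must therefore occur, which is excluded.

\subsection{Relations in a quadratic field}

We may now assume that all $h(\Delta_i)\in\{2,4,6\}$. For $\sqrt d\in\Q(\xi)$, let $\chi_d$ be the corresponding genus character, and put
\[w_{\Delta,d}=\prod_{g\in G}(\xi^g)^{\chi_d(g)}\in\Q(\sqrt d),\qquad\lambda(\Delta,d)=\log|w_{\Delta,d}|=\sum_{g\in G}\chi_d(g)\ell(g).\]
By Lemma~\ref{lem:coset}, we have $\lambda(\Delta,d)>0$. Write $A_\Delta$ for the element $A$ attached to $\Delta$. Projecting onto the eigenspace in $V$ of the character of $\Q(\sqrt d)$ gives, for each $d$,
\begin{equation}\label{eq:rel}
\sum_\Delta c_\Delta w_{\Delta,d}=0\text{ in }V,\qquad c_\Delta=2\chi_d(A_\Delta)/h(\Delta).
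\end{equation}
If some $c_\Delta$ is non-zero, then at least two are. A simple prime $p(\Delta)$ occurs in the factorisation of $w_{\Delta,d}$. Hence:
\begin{itemize}
\item[$(\dagger)$] among the $\Delta$ with $c_\Delta\ne0$, the largest value of $p(\Delta)$ is attained twice, or belongs to a starred entry of Table~\ref{tab:rows}.
\end{itemize}
The cases which survive $(\dagger)$ are settled by Table~\ref{tab:lambda}. An entry $n\,(\lambda)$ in row $d$ gives $\lambda(-n,d)$ to within one unit in the last place. The values come from the Fourier expansion of $j$ at the reduced forms.

{\footnotesize
\begin{longtable}{c|R{11cm}}
\caption{}\label{tab:lambda}\\\hline
2&24 (7.37), 32 (12.32), 88 (14.74), 64 (20.64); 192 (25.30), 56 (19.88), 96 (21.0), 128 (20.6), 160 (24.7), 120 (32.6), 280 (23.6), 256 (42.7), 288 (41.9)\\\hline
3&48 (14.02), 36 (9.49); 192 (32.7); 432 (44.4)\\\hline
5&35 (11.55), 15 (5.71), 20 (7.76), 75 (18.22), 115 (27.97), 40 (9.90), 60 (16.01), 235 (38.58), 100 (15.71); 155 (20.55), 195 (30.52), 55 (4.68), 275 (21.72), 80 (17.1), 315 (41.1), 355 (54.0), 160 (38.3), 435 (36.26), 120 (13.3), 280 (28.9), 475 (56.0), 555 (60.8), 595 (75.8), 180 (23.6), 715 (69.4), 220 (41.5), 795 (74.0), 240 (34.8), 955 (88.8), 340 (19.4), 400 (62.8); 300 (48.5), 675 (69.1)\\\hline
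10&120 (21.1), 280 (60.4)\\\hline
13&91 (24.1), 52 (11.3), 403 (59.3); 507 (74.1), 39 (5.2), 195 (42.5), 208 (43.8), 715 (65.0); 104 (26.6)\\\hline
17&51 (15.4), 187 (36.2); 136 (39.9), 595 (55.6)\\\hline
21&84 (8.8), 315 (55.0)\\\hline
\end{longtable}}

Suppose first that some elementary $\Delta$ with $h=4$ occurs, and that $A_\Delta$ is not a sum of two distinct classes. Then $\chi_d(A_\Delta)\ne0$ for all three of its values of $d$. One of these lies outside $\{2,3,5,13,17,21\}$. For this $d$, condition $(\dagger)$ forces $d=10$, with $-120$ and $-280$ present in \eqref{eq:rel} and $-760$ absent. The discriminant $-160$ is absent too, because $71$ divides neither of the norms for $-120$ and $-280$. So $\lambda(-280,10)/\lambda(-120,10)\in\{1,2,3\}$, which is false.

Hence, in both alternatives of Proposition~\ref{prop:red}, the quadruple is a union of half orbits. Each half contributes $\pm1$ to $c_\Delta$ for exactly one $d$. These contributions do not cancel, since no full orbit occurs. There are four possibilities for the class numbers of the halves.

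\subsubsection{Class numbers $(6,2)$ or $(4,4)$}

Two distinct discriminants in one row must have equal $\lambda$. Every pair allowed by $(\dagger)$ appears in Table~\ref{tab:lambda}, and the two values always differ.

\subsubsection{Class numbers $(2,2,2,2)$}

By $(\dagger)$, we have $d=5$ or $d=17$. The latter is impossible, because $\lambda(-187,17)/\lambda(-51,17)\notin\{1,2,3\}$. For $d=5$, index $w$ and $c$ by $|\Delta|$, and put $\varepsilon=(3+\sqrt5)/2$. The values of the nine pairs of singular moduli in $\Q(\sqrt5)$ give, up to sign,
\begin{gather*}
w_{35}=\varepsilon^{12},\qquad w_{15}w_{20}=\varepsilon^{14},\qquad w_{75}/w_{15}=\varepsilon^{13},\\
w_{15}w_{115}=\varepsilon^{35},\qquad w_{40}w_{60}w_{235}=\varepsilon^{67}.
\end{gather*}
The numbers $\varepsilon,w_{15},w_{40},w_{235},w_{100}$ are multiplicatively independent, as the primes $11,29,41,71$ show. So \eqref{eq:rel} says that
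\begin{gather*}
c_{100}=0,\qquad c_{40}=c_{60}=c_{235},\qquad c_{15}+c_{75}=c_{20}+c_{115},\\
12c_{35}+14c_{20}+13c_{75}+35c_{115}+67c_{60}=0,
\end{gather*}
where $0<\sum|c_n|\le4$. The sum $|c_{15}|+|c_{20}|+|c_{75}|+|c_{115}|$ is even. If it is $0$, then $12c_{35}+67c_{60}=0$, which is impossible. If it is $2$, two of the numbers $-13,0,14,35$ differ by $0$, $12$ or $24$. If it is $4$, two of the ten sums of two of these numbers, with repetition allowed, coincide. Neither happens.

\subsubsection{Class numbers $(4,2,2)$}

All three halves lie in one row $d$. For the discriminant $\Delta$ of class number $4$, the value $\lambda(\Delta,d)$ is the sum or difference of two values of class number $2$. By $(\dagger)$, the pair $(|\Delta|,d)$ is one of $(56,2)$, $(192,2)$, $(192,3)$, $(507,13)$, or else $d=5$ and $|\Delta|\in\{55,155,160,195,275,435\}$. Table~\ref{tab:lambda} leaves only
\[\lambda(-275,5)=\lambda(-15,5)+\lambda(-60,5).\]
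The two choices of overall sign give the two quadruples of Theorem~\ref{thm:main}.

\subsection{The exceptional quadruples}

It remains to show that these have rational product. They are conjugate up to order, so consider the first, $(x_1,x_2,x_3,x_4)$. We have
\[x_1=-\frac{191025+85995\sqrt5}2,\qquad x_2=\frac{37018076625+16554983445\sqrt5}2.\]
Hence $x_1x_2=-(45\beta)^3$, where $\beta=(4267+1911\sqrt5)/2$. Writing $'$ for conjugation in $\Q(\sqrt5)$, we have $\beta\beta'=-11\cdot29\cdot41$.

The reduced forms of discriminant $-275$ are $(1,1,69)$, $(9,7,9)$ and $(3,\pm1,23)$, and the last two form a genus. So $x_3x_4$ is the norm of $x_3$ to $\Q(\sqrt5)$. As $3\nmid275$, the number $x_3$ is a cube in $\Q(x_3)$, by Weber's theorem \cite[Theorem~12.2]{Cox}. Therefore $x_3x_4=\gamma^3$ for an algebraic integer $\gamma\in\Q(\sqrt5)$. The Fourier expansion of $j$ gives
\[\gamma=106639.7542\ldots,\qquad\gamma'=-1.486665\ldots\times10^8.\]
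The number $-2^{11}\cdot17\beta'$ and its conjugate begin with the same digits. So the algebraic integer $\gamma+2^{11}\cdot17\beta'$ has norm of absolute value at most $10^{-4}\cdot10^2$, and is therefore zero. Thus
\[x_1x_2x_3x_4=(45\cdot2^{11}\cdot17\,\beta\beta')^3=-(2^{11}\cdot3^2\cdot5\cdot11\cdot17\cdot29\cdot41)^3.\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Products with many factors}\label{sec:many}

We prove Theorem~\ref{thm:many} by the pigeonhole principle. Fix $M$ and let $X\to\infty$. Let $\mathcal D$ be the set of discriminants with $5\mid\Delta$ and $|\Delta|>M$ such that either $|\Delta|\le X$, or $\Delta\equiv5\bmod8$ and $|\Delta|\le4X$. Then $|\mathcal D|\sim7X/40$.

For $\Delta\in\mathcal D$ we have $\sqrt5\in\Q(\xi)$. Write $w_\Delta=w_{\Delta,5}=P_\Delta/P_\Delta'$, where $P_\Delta$ is the norm of $\xi$ to $\Q(\sqrt5)$. Each of $P_\Delta$ and $P'_\Delta$ is the product of half of the conjugates of $\xi$.

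The ideal $(w_\Delta)$ involves only primes $p$ which split in $\Q(\sqrt5)$, and it is determined by one valuation $v_p$ above each of them. Suppose that $v_p(w_\Delta)\ne0$ and $p>2\sqrt X$. Then $p\equiv2\bmod3$ and \eqref{eq:GZ} holds. If $\Delta\equiv5\bmod8$, the norm $k$ is even, and so divisible by $4$. In all cases, therefore, $p\le3X/4$ and $p\equiv11,14\bmod15$. By the prime number theorem for progressions, all the primes involved lie in a set of size
\[r\sim\frac{3X}{16\log X}.\]

The number of classes with $a(g)=a$ is $O_\eta(a^\eta\gcd(a,\Delta)^{1/2})$ for every $\eta>0$. So \eqref{eq:BMZ} and Lemma~\ref{lem:lower} give $\sum_g|\ell(g)|\le X^{1/2+o(1)}$. Put $T_p=\sum_{\Delta\in\mathcal D}|v_p(w_\Delta)|$. Since $\sum_p|v_p(w_\Delta)|\log2\le\ell(G)$, we get $\sum_pT_p\le X^{3/2+o(1)}$.

As $\mathcal S$ runs over the subsets of $\mathcal D$, the products $\prod_{\Delta\in\mathcal S}w_\Delta$ therefore generate at most
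\[\prod_p(1+T_p)\le\Bigl(1+\frac1r\sum_pT_p\Bigr)^r\le\exp\Bigl(\bigl(\tfrac3{32}+o(1)\bigr)X\Bigr)\]
different ideals. These products have absolute value between $e^{-X^2}$ and $e^{X^2}$, and each ideal has $O(X^2)$ generators in this range. Since $\frac7{40}\log2>\frac3{32}$, two different subsets $\mathcal S_1,\mathcal S_2$ give the same product when $X$ is large. After removing their intersection, we may take them to be disjoint. Then
\[\prod_{\Delta\in\mathcal S_1}P_\Delta\prod_{\Delta\in\mathcal S_2}P'_\Delta\]
is a non-zero element of $\Q(\sqrt5)$ equal to its conjugate, so it lies in $\Q^\times$. Its factors form the required set. \qed

\end{document}
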